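# Sharp Cornfield Conditions for Arbitrary Causal Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the largest risk ratio that any network of unmeasured variables can produce between an exposure and an outcome, given a bound on the risk ratio for each arrow of the network. Let an arrow of strength $\Gamma$ be open, independently of the others, with probability $1-1/\Gamma$. The largest possible risk ratio is the reciprocal of the probability that no open path leads from the exposure to the outcome. The variables may be of any type, and no assumption of monotonicity or of no interaction is made. The bound is attained with binary variables. The Cornfield conditions, the E-value, and the bound for differential measurement error of an outcome are special cases. New consequences include sharp thresholds for biases that share causes, and a closed-form sharp bound for $k$ arbitrarily dependent confounders. For a common arrow strength, this improves on the usual composite bound by a factor that grows linearly in $k$.

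**Introduction**

An association can be explained away by unmeasured variables only if those variables are strong enough. Cornfield et al. (1) and Schlesselman (2) made this precise for a binary confounder. Ding and VanderWeele (3) obtained a bounding factor for a confounder of any type. This led to the E-value (4), and to bounds that are sharp for every observed distribution (5). Similar results are available for mediation (6), selection (7), and principal stratification (8). VanderWeele and Li (9) treated differential measurement error. They summarized an arrow of the diagram by the largest risk ratio for its controlled direct effect, and showed that this one number limits what the arrow can add to the observed association.

Each of these results concerns one small diagram. With several biases, the best general tool multiplies the separate bounding factors (10). With several confounders, the usual advice is to merge them into one composite variable, whose parameters can be large and hard to judge (11, 12). Neither approach gives the exact threshold when pathways overlap, as when one confounder predicts another or also affects how the outcome is recorded. Methods for general diagrams assume linearity (13), or solve a numerical program for discrete variables (14). Moving sensitivity analysis beyond special cases remains a recognized challenge (15). To our knowledge, the sharp bound in terms of separate risk ratios has not been found even for two dependent confounders.

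Here we solve this problem for every diagram. We apply the parameter of VanderWeele and Li to all of the arrows and work backwards from the outcome, one variable at a time. The answer is a classical quantity, the reliability of a network. We first describe an example, then give the general result and its consequences for confounding, and then return to the example. Proofs are in the Appendix.

**Motivating Example**

Victora et al. (16) studied infant feeding and death from respiratory infection in Brazil. VanderWeele and Ding (4) used the adjusted risk ratio of 3.9 (95% CI: 1.8, 8.7), comparing formula feeding with breastfeeding, to illustrate the E-value. For this estimate the E-value is 7.26.

Suppose that a reader is concerned about three further factors, say maternal smoking, crowding, and poor access to care. She believes that the risk ratios linking each factor to feeding and to death are at most 2, but that the factors cluster together. Merging them gives composite parameters of $2^3=8$. This exceeds the E-value, so the estimate cannot be defended on that basis. She may also suspect that the same factors influence the recorded cause of death. We would like to know exactly how much bias her beliefs allow.

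**Definitions and Notation**

Let $A$ be a binary exposure and $Y$ a binary outcome, and let $p_a=P(Y=1\mid A=a)$. All probabilities may be conditional on measured covariates, which we leave out of the notation. List the variables as
$$V_0=A,\quad V_1,\dots,V_k,\quad V_m=Y,\qquad m=k+1 .$$
The variables $V_1,\dots,V_k$ may take values in arbitrary measurable spaces. We call a vector of values of the first several variables a history. Let $K_j(\cdot\mid x)$ be the distribution of $V_j$ given the history $x=(x_0,\dots,x_{j-1})$, specified for every $x$. The diagram has an arrow $V_i\to V_j$, for $i<j$, if $K_j$ is allowed to depend on $x_i$.

Arrows thus point away from the exposure. For a consequence of exposure, such as a measurement, the arrow can be read causally. For a confounder $U$, the arrow $A\to U$ describes how $U$ is distributed in the two exposure groups, as it does for the E-value. The last variable is whichever outcome was analyzed. If that is a measurement, the true outcome is one of the earlier variables.

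Let $h_j(x_0,\dots,x_j)$ be the risk of $Y=1$ given a history. Formally,
$$h_m(x)=x_m,\qquad h_{j-1}(x)=\int h_j(x,v)\,K_j(dv\mid x),$$
so that $h_0(a)=p_a$. A *high-risk event* for $V_j$ is a set of the form $\{v:h_j(x,v)>t\}$, for some number $t$ and some history $x$ with $x_0=1$.

For $Y$, the only nontrivial high-risk event is $Y=1$. For a binary variable that never lowers the risk, it is $V_j=1$. For a continuous variable in which risk is increasing, the high-risk events are upper tails. If the direction of a variable's association with risk changes across histories, the events for both directions are included.

We say that the arrow $V_i\to V_j$ has *strength at most* $\Gamma_{ij}\geq1$ if
$$K_j(H\mid x')\le \Gamma_{ij}\,K_j(H\mid x)\tag{1}$$
for every high-risk event $H$ and all histories $x,x'$ that differ only in coordinate $i$. For an arrow leaving the exposure, we require this only for $x'_0=1$ and $x_0=0$. An unrestricted arrow has $\Gamma_{ij}=\infty$, and a missing arrow has $\Gamma_{ij}=1$.

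The strength is therefore a maximum adjusted risk ratio, and it is defined for every distribution. An investigator who does not know which values of $V_j$ carry high risk can bound the ratio for all of its values, as in (3). That implies inequality 1.

**Sensitivity Analysis for an Arbitrary Diagram**

Consider the following auxiliary experiment. Each arrow $V_i\to V_j$ is independently declared open with probability $1-1/\Gamma_{ij}$, and closed otherwise. Let $Q$ be the probability that there is no directed path of open arrows from $A$ to $Y$. Define the bounding factor $B=1/Q$, with $B=\infty$ if $Q=0$.

**Theorem 1.** *If the arrows have strengths at most $\Gamma_{ij}$, then $p_0\ge Q\,p_1$, so that $p_1/p_0\le B$. Conversely, suppose that $0<p_0\le p_1\le1$ and $p_1/p_0\le B$. Then there are binary variables $V_1,\dots,V_k$ that follow the diagram, satisfy all the bounds on strength, and give exactly these two risks.*

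Thus a diagram can account for an observed risk ratio above 1 if and only if that ratio is at most $B$. For a ratio below 1, the exposure is first recoded. The independence of the arrows is only a device for calculating $B$. It is not an assumption about the study variables.

Two rules reproduce the known formulas. For pathways in parallel, the values of $B$ multiply. For pathways in series, the values of $1-1/B$ multiply. For $A\to U\to Y$, with strengths $\Gamma$ and $\Lambda$, the series rule gives
$$B=\frac{1}{1-(1-1/\Gamma)(1-1/\Lambda)}=\frac{\Gamma\Lambda}{\Gamma+\Lambda-1},$$
which is the factor in (3). Next, let a true outcome affect its measurement through an unrestricted arrow, and let the exposure affect both. The parallel rule then bounds the observed ratio by the product of the true ratio and the strength of differential error, as in (9). Combining the two diagrams gives the factor for confounding with outcome misclassification in (10).

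The theorem also applies when these rules do not. Suppose that a confounder $U$ and the exposure both affect medical surveillance $W$, and that $U$ and $W$ both affect the recorded outcome. Write $a_1,a_2,c,b_1,b_2$ for the reciprocal strengths of $A\to U$, $A\to W$, $U\to W$, $U\to Y$, and $W\to Y$. Conditioning on whether $A\to U$ is open gives
$$1/B=a_1\{a_2+(1-a_2)b_2\}+(1-a_1)\,b_1\{a_2c+(1-a_2c)b_2\}.$$

To state the general Cornfield conditions, call a set of arrows a *cut* if it meets every directed path from $A$ to $Y$.

**Corollary 1.** *Suppose that the diagram has a directed path from $A$ to $Y$, and let $R=p_1/p_0>1$.*

*(a) The product of the strengths in every cut is at least $R$.*

*(b) $B$ is at most the product of the bounding factors of the separate paths from $A$ to $Y$. When all arrows have $1<\Gamma_{ij}<\infty$, equality holds if and only if no two of these paths share an arrow.*

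*(c) The smallest common arrow strength that can account for $R$ is the unique solution $\Gamma$ of $B=R$. If the smallest cuts have $\kappa$ arrows and there are $n_c$ of them, then $\Gamma\sim(n_cR)^{1/\kappa}$ as $R\to\infty$. If the shortest paths have $\ell$ arrows and there are $n_p$ of them, then $\Gamma-1\sim\{(R-1)/n_p\}^{1/\ell}$ as $R\to1$.*

For $A\to U\to Y$, part (a) gives the two classical conditions and part (c) gives the E-value. Part (b) identifies when multiplying path by path loses information. We can also ask how strong one particular arrow must be, given bounds on all the others.

**Corollary 2.** *Fix an arrow. Let $Q^-$ be the value of $Q$ when it is deleted, and $Q^+$ the value when it is unrestricted. If $Q^+<p_0/p_1<Q^-$, then its strength is at least*
$$\frac{Q^--Q^+}{p_0/p_1-Q^+},$$
*and this value can be attained.*

In particular, the chosen arrow may be the effect of the exposure on the true outcome. Suppose that the measurement is the next and last variable, and that its sensitivity is never below its false positive probability. The corollary then gives the sharp lower bound on the largest stratum-specific true risk ratio, even when confounding and misclassification have common causes. If the arrow from the true outcome to its measurement is unrestricted, then $Q^+=0$. The bound is then the observed ratio divided by the bounding factor of the remaining diagram.

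**Sensitivity Analysis for Multiple Unmeasured Confounders**

When the only bias is confounding, we can also bound the effect in the whole population. Let $Y^a$ be the potential outcome under exposure $a$, with $Y=Y^A$. Suppose that each $Y^a$ is independent of $A$ given unmeasured variables $U_1,\dots,U_k$. Consider the diagram on $A,U_1,\dots,U_k,Y^a$, which has no arrow from $A$ to $Y^a$. Choose bounds on strength that hold for both $a=0$ and $a=1$, and let $B$ be the resulting factor.

The arrow $A\to U_j$ describes the imbalance in $U_j$ after adjustment for the earlier confounders. The arrow $U_j\to Y^a$ describes its risk ratio after adjustment for all the other confounders.

**Theorem 2.** *Let $p_0,p_1>0$. Then*
$$P(Y^1=1\mid A=0)\ge p_1/B,\qquad P(Y^0=1\mid A=1)\le\min(1,Bp_0).$$
*For any such risks and any exposure prevalence in $(0,1)$, there are binary confounders for which both are equalities. In particular,*
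$$\frac{P(Y^1=1)}{P(Y^0=1)}\ge\frac{p_1/p_0}{B},$$
*and this bound is attained whenever $Bp_0\le1$.*

Because the first two bounds are attained together, they give the sharp lower bound for the causal risk difference, risk ratio, and odds ratio. For one confounder they are of the form given in (5). For several confounders, the following formulas cover three natural situations.

**Corollary 3.** *Let $a_i$ and $b_i$ be the reciprocal strengths of the arrows from the exposure to $U_i$ and from $U_i$ to the outcome.*

*(a) If the dependence among the confounders is unrestricted, then*
$$1/B=a_1\cdots a_k+\sum_{i=1}^k a_1\cdots a_{i-1}(1-a_i)\,b_i\cdots b_k .$$
*If all the exposure and outcome arrows have strength $\Gamma$, this becomes*
$$B=\frac{\Gamma^k}{1+k(1-1/\Gamma)} .$$

*(b) If the arrows among the confounders also have strength $\Gamma$, then $B=\Gamma^k/S_k$, where $S_0=1$ and $S_j=1+(1-\Gamma^{-j})S_{j-1}$.*

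*(c) If the confounders are independent given $A$, and their arrows have strength $\Gamma$, then $B=\{\Gamma^2/(2\Gamma-1)\}^k$.*

*(d) Fix $R>1$ and let $\Gamma=e^\varepsilon$, with $\varepsilon\to0$. In cases (a), (b), and (c), the least number of confounders that can account for $R$ is asymptotic, respectively, to*
$$\frac{c_R}{\varepsilon},\qquad \frac{\log(1/\varepsilon)}{\varepsilon},\qquad \frac{\log R}{\varepsilon^2},$$
*where $c_R>0$ solves $(1+c)e^{-c}=1/R$.*

Part (a) needs no information beyond that used to form a composite confounder. The composite has parameters at most $\Gamma^k$, for which the factor in (3) is $\Gamma^k/(2-\Gamma^{-k})$. Since $k(1-1/\Gamma)>1-\Gamma^{-k}$ for $k\ge2$ and $\Gamma>1$, the new bound is strictly smaller. For fixed $\Gamma$, the ratio of the two bounds grows linearly in $k$. Part (a) remains sharp if the exposure parameters are taken over all values of each confounder, as in (3).

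Part (d) bears on the concern that many weak confounders could together explain an association (11). They can, but the order of magnitude of the number needed depends on how strongly they predict one another.

**Example Revisited**

Recall the risk ratio of 3.9 and the three factors, each with risk ratios of at most 2. The composite bounding factor is $64/15=4.27$, which allows a null effect. By Corollary 3(a), the sharp factor is $8/2.5=3.2$, however the three factors depend on one another. Setting sampling error aside, the true risk ratio is at least $3.9/3.2=1.22$. If the arrows among the factors also have strength at most 2, the bounding factor is 2.80 and the true ratio is at least 1.39. The lower confidence limit of 1.8 could be explained away in either case.

Table 1 gives the corresponding thresholds for other numbers of confounders.

*Table 1. Common arrow strength needed to account for a risk ratio of 3.9. The last three rows are sharp.*

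| Number of confounders | 1 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|
| Composite E-value argument | 7.26 | 2.70 | 1.94 | 1.49 | 1.22 |
| Unrestricted dependence | 7.26 | 3.02 | 2.17 | 1.63 | 1.29 |
| Dependence of the same strength | 7.26 | 3.13 | 2.29 | 1.74 | 1.38 |
| Independence given exposure | 7.26 | 3.36 | 2.52 | 1.95 | 1.55 |

Now keep all these arrows at strength 2, and suppose that each factor can also alter the recording of a respiratory death by a ratio of up to 1.25. Leave the arrow from the true to the recorded outcome unrestricted. In the auxiliary experiment, 0, 1, 2, or 3 factors are reached with probabilities $8/64$, $14/64$, $21/64$, and $21/64$. Each factor that is reached has both of its outcome arrows closed with probability $1/(2\times1.25)=0.4$. Hence $Q=0.286$ and $B=3.50$.

Confounding and this shared measurement error together still cannot account for the estimate. By Corollary 2, a further direct effect of feeding on the recorded cause of death would be enough if and only if its strength were at least $3.9\times0.286$, or about 1.12.

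**Discussion**

Theorem 1 replaces a separate derivation for each diagram by one calculation. For a small diagram, $B$ is easily found by hand or by recursion A1 in the Appendix. For a large one, the auxiliary experiment can be simulated. Exact calculation of source-to-terminal reliability is #P-hard for acyclic directed networks (17), so the theorem shows that calculating the sharp bound is #P-hard as well. No simple product formula should be expected to be sharp in general.

Paths and percolation have been used before to bound dependence in networks. The closest results are those of Evans and Schulman (18), Polyanskiy and Wu (19), and Makur and Singh (20). They assign one coefficient to each variable and bound measures such as mutual information or total variation. Those coefficients do not distinguish a strong arrow into a variable from a weak one. Dobrushin's method (21) does distinguish arrows, and gives a sum over paths on the difference scale. The auxiliary experiment is the independent cascade model (22), and the distribution that attains our bound is a recoded noisy-OR network (23). The inequality in Corollary 1(b) is a standard reliability bound (24). Our contribution is to show that this reliability is exactly the worst case over all distributions with the given risk ratios.

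The results have limits. Arrows are oriented away from the exposure, so parameters from a model for exposure given the confounders cannot simply be substituted. Sharpness refers to the two observed risks and the stated strengths. Other information could tighten the bound, such as the prevalence of a confounder, bounds on the ratios of low-risk events, or data on an intermediate variable. Theorem 1 can be applied within a selected population, but we do not claim that multiplying the result by separate selection factors is sharp. Finally, Corollary 2 concerns the largest stratum-specific effect, which may exceed the population effect when there is effect modification.

**Appendix. Joint Strengths, Risk Differences, and Proofs**

An investigator may believe that several variables together have less effect than the product of their separate strengths. For each $j$ and each $D\subseteq\{0,\dots,j-1\}$, let $\Gamma_j(D)$ be a finite bound on their joint strength. That is,
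$$K_j(H\mid x')\le\Gamma_j(D)K_j(H\mid x)$$
for every high-risk event $H$, whenever $x$ and $x'$ agree outside $D$ and $x'_0\ge x_0$. Take $\Gamma_j$ to be nondecreasing, with $\Gamma_j(\emptyset)=1$ and $\Gamma_j(D\cup D')\le\Gamma_j(D)\Gamma_j(D')$. A product of separate strengths, capped at a constant, is an example.

**Theorem 3.** *Start with $D=\{0\}$. For $j=1,\dots,m$ in turn, add $j$ to $D$ with probability $1-1/\Gamma_j(D)$. Both parts of Theorem 1 hold with $Q$ equal to the probability that $m$ is not added.*

Cornfield conditions have also been given for the risk difference with one confounder (25). For a general diagram, replace inequality 1 by
$$K_j(H\mid x')-K_j(H\mid x)\le\Delta_{ij},$$
where $0\le\Delta_{ij}\le1$.

**Theorem 4.** *Start with $D=\{0\}$. For $j=1,\dots,m$ in turn, add $j$ to $D$ with probability $w_j(D)=\min(1,\sum_{i\in D}\Delta_{ij})$. Let $T$ be the probability that $m$ is added. Then $p_1-p_0\le T$, and there is a distribution of binary variables for which equality holds.*

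This process is the linear threshold model (22). When the minimum never truncates the sum, $T$ is the familiar sum over paths of products of coefficients (21).

*Proof of Theorem 1: the bound.* For $D\subseteq\{0,\dots,j-1\}$, let $r_j(D)=\prod_{i\in D}1/\Gamma_{ij}$. In the auxiliary experiment, examine the arrows into $V_1,V_2,\dots$ in order. If $D$ indexes the variables reached so far, then $V_j$ is not reached with probability $r_j(D)$.

For $D\subseteq\{0,\dots,j\}$, let $Q_j(D)$ be the probability that $Y$ is not reached when the process continues from $D$ after step $j$. Then $Q_m(D)=1\{m\notin D\}$ and $Q=Q_0(\{0\})$. For $D\subseteq\{0,\dots,j-1\}$,
$$Q_{j-1}(D)=r_j(D)\,Q_j(D)+\{1-r_j(D)\}\,Q_j(D\cup\{j\}).\tag{A1}$$

We prove the following by backward induction on $j$. If two histories up to $V_j$ agree outside $D$, and $x_0=0$ and $x_0'=1$, then
$$h_j(x)\ge Q_j(D)\,h_j(x').\tag{A2}$$
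The case $j=0$ is the desired bound. For $j=m$, either $m\in D$ and the right side is zero, or $x_m=x_m'$ and the two sides are equal.

Assume A2 for $j$. Take histories $x,x'$ up to $V_{j-1}$ that agree outside $D\subseteq\{0,\dots,j-1\}$, with $x_0=0$ and $x'_0=1$. Write
$$g(v)=h_j(x',v),\quad M=\sup_v g(v),\quad \alpha=Q_j(D),\quad \beta=Q_j(D\cup\{j\}),\quad r=r_j(D).$$
Comparing $(x,v)$ with $(x',v)$ gives $h_j(x,v)\ge\alpha g(v)$. Comparing $(x,v)$ with $(x',v')$, for every $v'$, gives $h_j(x,v)\ge\beta M$. Thus
$$h_j(x,v)\ge\beta M+\phi(v),\qquad \phi(v)=\max\{\alpha g(v)-\beta M,\,0\}.$$

Change $x'$ into $x$ one coordinate at a time, and apply inequality 1 at each change. This gives
$$K_j(H\mid x)\ge r\,K_j(H\mid x')\tag{A3}$$
for every high-risk event $H$. For each $t\geq0$, the set $\{\phi>t\}$ is empty or is a high-risk event. Integrating A3 over $t$ therefore gives
$$\int\phi\,dK_j(\cdot\mid x)\ge r\int\phi\,dK_j(\cdot\mid x').$$
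This is the comparison of weighted sums through their largest ratio that underlies (9). Now use $\phi\ge\alpha g-\beta M$, and then $M\ge h_{j-1}(x')$:
$$
\begin{aligned}
h_{j-1}(x)&\ge\beta M+r\{\alpha\,h_{j-1}(x')-\beta M\}\\
&=r\alpha\,h_{j-1}(x')+(1-r)\beta M\\
&\ge\{r\alpha+(1-r)\beta\}\,h_{j-1}(x').
\end{aligned}
$$
By A1, this is A2 for $j-1$.

*Proof of Theorem 1: sharpness.* Let all variables be binary, and write $Z(x)=\{i:x_i=0\}$. Set
$$K_j(1\mid x)=r_j(Z(x))\quad(j\le k),\qquad K_m(1\mid x)=p_1\,r_m(Z(x)).\tag{A4}$$
These probabilities follow the diagram and are nondecreasing in $x$.

Each $h_j$ is also nondecreasing, by backward induction. Indeed, if $x\le x'$, then
$$\int h_j(x,v)K_j(dv\mid x)\le\int h_j(x',v)K_j(dv\mid x)\le\int h_j(x',v)K_j(dv\mid x').$$
Hence the only possible nontrivial high-risk event is $V_j=1$. Changing $x_i$ from 1 to 0 multiplies its probability by $1/\Gamma_{ij}$, so inequality 1 holds.

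Given $A=1$, all of $V_1,\dots,V_k$ equal 1, and the risk is $p_1$. Given $A=0$, the set of zeros among $V_0,\dots,V_k$ has the same distribution as the set of variables reached in the auxiliary experiment. The risk is therefore $p_1Q$.

To obtain smaller ratios, replace each $1/\Gamma_{ij}$ by $1-s(1-1/\Gamma_{ij})$, with $0\le s\le1$. The bounds on strength still hold. As $s$ increases, the unexposed risk moves continuously from $p_1$ to $p_1Q$, and so takes the value $p_0$. ∎

Sharpness does not depend on empty cells. Taking $s<1$ and multiplying each probability in A4 by $1-\eta$, for small $\eta>0$, gives positive distributions with the same bounds on strength. Their risk ratios approach $B$ as $s\to1$ and $\eta\to0$. Note also that in A4, exposure never raises the probability of $V_j=0$. The arrows leaving $A$ therefore satisfy inequality 1 for all values of $V_j$, as claimed after Corollary 3.

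*Proof of Corollary 1.* (a) If all the arrows in a cut are closed, then $Y$ is not reached. Hence $1/R\ge Q\ge\prod1/\Gamma_{ij}$, with the product taken over the cut.

(b) For each path, consider the event that it is not entirely open. These are decreasing events of independent indicators, and $Q$ is the probability of their intersection. Harris's inequality (26) states that two decreasing events of independent indicators have nonnegative covariance. Repeated use shows that $Q$ is at least the product of their probabilities. If the paths share no arrows, the events are independent and equality holds.

Suppose instead that two paths share an arrow and that all opening probabilities lie in $(0,1)$. The probability that both paths are open strictly exceeds the product of the two probabilities. The same is then true of the probability that neither is open. Applying Harris's inequality to the remaining paths preserves this strict inequality.

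(c) Put $r=1/\Gamma$, and let $n$ be the number of arrows. Then
$$Q=\sum_C r^{|C|}(1-r)^{n-|C|},$$
where the sum is over all cuts $C$. This polynomial is nondecreasing from 0 to 1 on $[0,1]$, and so is strictly increasing. As $r\to0$, it equals $n_cr^\kappa+O(r^{\kappa+1})$. Similarly, summing over the sets of open arrows that contain a path gives $1-Q=n_p(1-r)^\ell+O\{(1-r)^{\ell+1}\}$ as $r\to1$. Setting $Q=1/R$ gives both limits. ∎

*Proof of Corollary 2.* If the chosen arrow has strength $\Gamma$, conditioning on its state gives $Q=Q^++(Q^--Q^+)/\Gamma$. Solve $Q\le p_0/p_1$ for $\Gamma$. Attainment follows from the second part of Theorem 1. ∎

*Proof of Theorem 2.* Apply Theorem 1 to $Y^1$ and to $Y^0$, using $P(Y^a=1\mid A=a)=p_a$. This gives the first two bounds. With $\pi=P(A=1)$, they imply
$$P(Y^1=1)\ge p_1\{\pi+(1-\pi)/B\},\qquad P(Y^0=1)\le p_0\{\pi B+1-\pi\},$$
and the ratio bound follows. It is trivial if $B=\infty$.

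For attainment, generate the confounders given $A$ by A4. Let $b_i$ be the reciprocal strength of the arrow from $U_i$ to the outcome, and let $d=\min(1,Bp_0)$. Generate the potential outcomes independently of $A$ given $U=u$, with
$$P(Y^1=1\mid u)=p_1\prod_{i:u_i=0}b_i,\qquad P(Y^0=1\mid u)=d\prod_{i:u_i=0}\{1-s(1-b_i)\}.$$
The bounds on strength hold as before. The risks of $Y^1$ in the exposed and unexposed are $p_1$ and $p_1/B$. The risk of $Y^0$ in the exposed is $d$. In the unexposed it moves continuously from $d\ge p_0$ at $s=0$ to $d/B\le p_0$ at $s=1$. Choose $s$ to make it equal to $p_0$. ∎

*Proof of Corollary 3.* (a) All arrows among the confounders are open. If $A\to U_i$ is the first open arrow from the exposure, then exactly $U_i,\dots,U_k$ are reached. The outcome is then missed with probability $b_i\cdots b_k$. Sum over $i$, and add the probability that no arrow from the exposure is open.

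(b) Put $r=1/\Gamma$. If $n$ confounders have been reached, the next is reached with probability $1-r^{n+1}$. Let $P_k(n)$ be the probability that $n$ of the first $k$ are reached. Then
$$P_k(n)=r^{n+1}P_{k-1}(n)+(1-r^n)P_{k-1}(n-1).$$
The solution, familiar from the study of random acyclic graphs (27), is
$$P_k(n)=r^{k-n}\prod_{i=k-n+1}^k(1-r^i).$$
It is immediate for $n=0$. For $1\le n\le k$, substitute it into the recursion and remove the common factor $\prod_{i=k-n+1}^{k-1}(1-r^i)$. What remains is the identity
$$r^k(1-r^{k-n})+r^{k-n}(1-r^n)=r^{k-n}(1-r^k).$$
Consequently,
$$Q=\sum_{n=0}^k r^nP_k(n)=r^k\sum_{n=0}^k\ \prod_{i=k-n+1}^k(1-r^i)=r^kS_k .$$

(c) The $k$ paths share no arrows, so their bounding factors multiply.

(d) In each case $B$ is nondecreasing in $k$, since adding a confounder only adds paths. In case (a), $Q\to(1+c)e^{-c}$ when $k\varepsilon\to c$, and this limit is strictly decreasing in $c>0$. In case (c), $\log B=k\varepsilon^2\{1+o(1)\}$.

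In case (b), put $\theta=1-e^{-\varepsilon}\le\varepsilon$. A union bound over paths, and the inequality $S_k\le k+1$, give
$$1-Q\le\theta\sum_{n=1}^k\binom kn\theta^n\le\varepsilon e^{k\varepsilon},\qquad Q\le(k+1)e^{-k\varepsilon}.$$
Take $k\sim c\,\varepsilon^{-1}\log(1/\varepsilon)$. The first inequality shows that $B\to1$ if $c<1$. The second shows that $B\to\infty$ if $c>1$. ∎

*Proof of Theorem 3.* Put $r_j(D)=1/\Gamma_j(D)$. Now A3 holds by assumption, and the induction is unchanged. For sharpness, use A4, whose probabilities are again nondecreasing. If $x$ and $x'$ agree outside $D$, then $Z(x)\subseteq Z(x')\cup D$, so that
$$\frac{K_j(1\mid x')}{K_j(1\mid x)}=\frac{\Gamma_j(Z(x))}{\Gamma_j(Z(x'))}\le\Gamma_j(D).$$
The risks are again $p_1$ and $p_1Q$. Intermediate ratios are obtained by using $\Gamma_j(D)^s$, with $0\le s\le1$. ∎

*Proof of Theorem 4.* Let $T_j(D)$ be the probability that $m$ is in the final set when the process continues from $D$ after step $j$. This is nondecreasing in $D$, as can be seen by running two processes with the same uniform random numbers.

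For histories as in A2, we show that $h_j(x)\ge h_j(x')-T_j(D)$. This is immediate for $j=m$. For the induction step, define $g$ and $M$ as before, and put $\alpha=T_j(D)$, $\beta=T_j(D\cup\{j\})$, and $w=w_j(D)$. The same two comparisons give
$$h_j(x,v)\ge M-\beta+\phi(v),\qquad\phi(v)=\max\{g(v)-\alpha-M+\beta,\,0\}.$$
Here $0\le\phi\le\beta-\alpha$, and the sets $\{\phi>t\}$ are high-risk events for $t\ge0$. Changing one coordinate at a time shows that the probability of each such event is lower under $x$ than under $x'$ by at most $w$. Integrating over $0\le t\le\beta-\alpha$ gives
$$h_{j-1}(x)\ge M-\beta+\int\phi\,dK_j(\cdot\mid x')-w(\beta-\alpha)\ge h_{j-1}(x')-\{(1-w)\alpha+w\beta\}.$$
The expression in braces is $T_{j-1}(D)$, which completes the induction.

For equality, take binary variables with $K_j(0\mid x)=w_j(Z(x))$. The functions $h_j$ are nondecreasing as before, and changing $x_i$ changes this probability by at most $\Delta_{ij}$. The resulting risks are $p_1=1$ and $p_0=1-T$. ∎
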